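\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{LW}{Theorem ({\L}aba--Wang)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}

\title[Optimal fractal restriction by sampling and smoothing]{Optimal restriction estimates for fractal measures by sampling and smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\L}aba and Wang proved that for every $0<\alpha<d$ there is a measure on a set of dimension $\alpha$ in $\R^d$ whose Fourier extension operator maps $L^2$ to $L^q$ for all $q>2d/\alpha$. We give a short, self-contained proof that uses no $\Lambda(p)$ sets, no decoupling and no epsilon removal. The measure is obtained by repeatedly replacing a measure with a smoothed random sample of itself. The same proof gives the endpoint $q=2d/\alpha$, the ball condition with exponent exactly $\alpha$, and Fourier decay of order exactly $\alpha/2$.
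\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=e^{2\pi it}$, $\widehat{g\,d\mu}(\xi)=\int e(-x\cdot\xi)g(x)\,d\mu(x)$ and $Q=[0,1]^d$. Balls $B(x,r)$ are closed, and measures are Borel. We prove the following.

\begin{theorem}\label{main}
Let $d\ge1$ and $0<\alpha<d$. There are a constant $C$ and a probability measure $\mu$ on $Q$, whose support has Hausdorff and Minkowski dimension $\alpha$, such that
\begin{align}
\mu(B(x,r))&\le Cr^\alpha &&(x\in\R^d,\ r>0),\label{ball}\\
|\widehat\mu(\xi)|&\le C(1+|\xi|)^{-\alpha/2} &&(\xi\in\R^d),\label{decay}\\
\|\widehat{g\,d\mu}\|_{L^q(\R^d)}&\le C\|g\|_{L^2(\mu)} &&(g\in L^2(\mu)),\label{ext}
\end{align}
where \eqref{ext} holds for every $q\ge 2d/\alpha$.
\end{theorem}

For $q<2d/\alpha$, no probability measure on a compact set of Hausdorff dimension $\alpha$ satisfies \eqref{ext}, even for $g=1$; see \cite[Section 1]{HL}. So the range is optimal.

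\subsection*{Previous results}
By the theorem of Mockenhaupt \cite{Mo}, Mitsis \cite{Mi} and Bak and Seeger \cite{BS}, conditions \eqref{ball} and \eqref{decay} imply \eqref{ext} for $q\ge(4d-2\alpha)/\alpha$. That theorem is sharp in general \cite{HL,FHR}, but special measures do better. Examples based on convolution powers were found by Chen \cite{Ch}, Shmerkin and Suomala \cite{SS}, and Chen and Seeger \cite{CS}. In particular, \cite[Theorem A]{CS} gives \eqref{ball}--\eqref{ext}, including the endpoint, on a set of Hausdorff dimension $\alpha=d/k$ for each integer $k\ge2$. For general $\alpha$, the best result I know of is the main theorem of \cite{LW}.

\begin{LW}
For $0<\alpha<d$ there is a probability measure $\mu$, supported on a subset of $Q$ of Hausdorff dimension $\alpha$, such that $\mu(B(x,r))\le C_\gamma r^\gamma$ for every $0<\gamma<\alpha$, $|\widehat\mu(\xi)|\le C_\beta(1+|\xi|)^{-\beta}$ for every $\beta<\min(\alpha/2,1)$, and \eqref{ext} holds, with a constant $C_q$, for every $q>2d/\alpha$.
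\end{LW}

Their proof has four ingredients: Bourgain's $\Lambda(p)$ theorem \cite{Bo}, a multiscale decoupling argument following Bourgain and Demeter \cite{BD}, a version of Tao's epsilon removal lemma \cite{Ta}, and a Fourier decay theorem for random Cantor measures \cite{SS}. Ryou \cite{Ry} adapted this scheme to the parabola.

Two recent papers bear on individual ingredients. Burstein, Iosevich and Krause \cite{BIK} give a self-contained greedy proof of Bourgain's theorem. Li \cite{Li} iterates one-scale estimates for Moran measures on the line by Minkowski's inequality; the examples in the main theorems there have dimension one. The simplest complete route to the {\L}aba--Wang theorem that I know of is still the argument of \cite{LW}, with Bourgain's theorem supplied by \cite{BIK}.

\subsection*{What is new}
Theorem \ref{main} contains the {\L}aba--Wang theorem. (For the ball condition, use $\mu(\R^d)=1$ and $\min(1,r^\alpha)\le r^\gamma$.) It reaches the endpoint in all three estimates and removes the restriction $\beta<1$. The endpoint $q=2d/\alpha$ was left open in \cite{LW} and, to my knowledge, is new when $d/\alpha$ is not an integer.

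The main point, however, is the proof, which uses none of the four ingredients above. At step $n$ we draw about $n^{13}2^{\alpha n}$ independent points from the current measure and put a bump of radius $2^{-n}$ at each. We show that this increases the restriction constant and the Fourier decay constant by only $O(n^{-2})$, so both stay bounded.

Two features make this work. First, the surplus factor $n^{13}$ does not affect the dimension, but it absorbs all logarithmic losses. A crude union bound therefore suffices in place of Bourgain's theorem. Second, each measure is compared with the previous one, globally and with a factor $1+O(n^{-2})$. No loss accumulates, so there is none to remove.

The tools quoted are textbook ones: Plancherel's theorem, the inequalities of Hoeffding, Young and Hausdorff--Young, weak compactness of probability measures, and the mass distribution principle.

\subsection*{Sources of ideas}
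Smoothed random point masses were used to build singular measures by K\"orner \cite{Ko} and in \cite{CS}. Inequality \eqref{b} below is a one-sided estimate of restricted isometry type (compare \cite{RV,HR}), and the technique behind it is not new. We use Maurey's empirical method \cite{Pi} and a union bound over level sets, as in the margin bound of Schapire, Freund, Bartlett and Lee \cite{SFBL}. Closely related level set arguments appear in \cite{HR,BIK}. The contribution here is the iteration, which reduces the whole theorem to this one elementary sampling estimate.

\subsection*{Notation}
Fix $d$ and $\alpha$. Put $p=2d/\alpha>2$, and let $p'$ be the conjugate exponent. Constants $C$ may change from line to line. Both they and the meaning of ``$n$ large'' depend only on $d$ and $\alpha$. Given an integer $n\ge4$, set
\[
\delta=2^{-n},\qquad \eta=n^{-2},\qquad m=\lceil n^{13}\delta^{-\alpha}\rceil,\qquad w(\xi)=1+\delta|\xi|.
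\]
Note that $\log m\le Cn$. The \emph{empirical measure} of points $x_1,\dots,x_m$ is $\nu(U)=\frac1m\#\{i:x_i\in U\}$.

\section{Sampling}

We use two standard tail bounds. If $Y_1,\dots,Y_k$ are independent, identically distributed complex random variables with $|Y_j|\le1$, then Hoeffding's inequality \cite{Ho}, applied to real and imaginary parts, gives
\begin{equation}\label{hoeff}
\PP\Big(\Big|\frac1k\sum_{j=1}^kY_j-\E Y_1\Big|>u\Big)\le4e^{-ku^2/4}\qquad(u>0).
\end{equation}
If $\nu$ is the empirical measure of $m$ independent points with law $\mu$, and $U$ is a fixed Borel set, then
\begin{equation}\label{chern}
\PP\big(\nu(U)>(1+\eta)\mu(U)+u\big)\le e^{-\eta mu}\qquad(u>0).
\end{equation}
This is Markov's inequality, since $\E e^{\eta m\nu(U)}=(1+(e^\eta-1)\mu(U))^m\le e^{\eta(1+\eta)m\mu(U)}$.

\begin{lemma}\label{sample}
Let $n$ be large, and let $\mu$ be any probability measure on $Q$. There are points $x_1,\dots,x_m\in\supp\mu$ whose empirical measure $\nu$ satisfies
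\begin{equation}\label{a}
|\widehat\nu(\xi)-\widehat\mu(\xi)|\le C\eta\,\delta^{\alpha/2}w(\xi)
\end{equation}
for all $\xi\in\R^d$, and
\begin{equation}\label{b}
\int|\widehat h|^2\,d\nu\le(1+C\eta)\int|\widehat h|^2\,d\mu+C\eta\,\delta^\alpha\|hw\|_1^2
\end{equation}
for all Schwartz functions $h$ on $\R^d$.
\end{lemma}

The idea for \eqref{b} is as follows, ignoring powers of $n$. If $\|hw\|_1\le 1$, the set $\{|\widehat h|>t\}$ can be described using about $t^{-2}$ frequencies. A union bound then controls its sampled mass with additive error about $1/(mt^2)$. Each level therefore contributes an error of about $1/m$ to the integral of $|\widehat h|^2$.

\begin{proof}
\emph{Step 1: a finite set of exponentials.}
Let $\A$ consist of the zero function and the functions
\[
x\mapsto e(j/m-x\cdot\zeta),\qquad j\in\{0,\dots,m-1\},\quad \zeta\in m^{-1}\Z^d,\quad|\zeta|\le m/\delta,
\]
on $Q$. Then $|\A|\le e^{Cn}$. For each $\theta\in[0,1)$ and $\xi\in\R^d$ there is $f_{\theta,\xi}\in\A$ with
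\begin{equation}\label{round}
|e(\theta-x\cdot\xi)-f_{\theta,\xi}(x)|\le Cw(\xi)/m\qquad(x\in Q).
\end{equation}
Indeed, if $|\xi|\le m/\delta$, round $\theta$ and the coordinates of $\xi$ towards zero to multiples of $1/m$. Otherwise $w(\xi)\ge m$, and we take $f_{\theta,\xi}=0$.

\smallskip
\emph{Step 2: choosing the points.}
Draw $x_1,\dots,x_m$ independently with law $\mu$. Almost surely they lie in $\supp\mu$. We require two things. The first is
\begin{equation}\label{E1}
\Big|\int f\,d\nu-\int f\,d\mu\Big|\le\frac n{\sqrt m}\qquad\text{for all }f\in\A.
\end{equation}
The second is that for every $k\ge1$, every average $G=\frac1k(f_1+\dots+f_k)$ of elements of $\A$ (repetitions allowed), and every $\lambda\in\{\frac1m,\frac2m,\dots,1\}$,
\begin{equation}\label{E2}
\nu(|G|>\lambda)\le(1+\eta)\,\mu(|G|>\lambda)+\frac{kn^4}m.
\end{equation}
By \eqref{hoeff} and \eqref{chern}, the probability that one of these inequalities fails is at most
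\[
4|\A|e^{-n^2/4}+m\sum_{k\ge1}|\A|^ke^{-kn^2}.
\]
This is less than $1$ for large $n$, because $m$ and $|\A|$ are at most $e^{Cn}$. Fix points in $\supp\mu$ for which \eqref{E1} and \eqref{E2} hold.

By \eqref{round} with $\theta=0$ and \eqref{E1}, we have $|\widehat\nu(\xi)-\widehat\mu(\xi)|\le n/\sqrt m+Cw(\xi)/m$. Since $m^{-1/2}\le n^{-6}\delta^{\alpha/2}$, this proves \eqref{a}.

\smallskip
\emph{Step 3: approximating $\widehat h$ by a short average.}
To prove \eqref{b}, we may assume $\|hw\|_1=1$, so that $|\widehat h|\le\|h\|_1\le1$. Write $h(\xi)=|h(\xi)|e(\theta(\xi))$ with $\theta(\xi)\in[0,1)$ measurable, and put
\[
F(x)=\int f_{\theta(\xi),\xi}(x)\,|h(\xi)|\,d\xi.
\]
By \eqref{round}, $|F-\widehat h|\le C/m$ on $Q$. Since $\|h\|_1\le1$ and $0\in\A$, the function $F$ is a convex combination of elements of $\A$. In other words, it is the mean of a random element of $\A$.

Fix $t\in[m^{-1/2},1]$. For large $n$, both $1/m$ and the error $C/m$ above are at most $\eta m^{-1/2}\le\eta t$. Let $k=\lceil n^6/t^2\rceil$, and let $G$ be the average of $k$ independent copies of the random element. For each $x\in Q$, \eqref{hoeff} gives
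\[
\PP\big(|G(x)-F(x)|>\eta t\big)\le4e^{-n^2/4}\le1/m.
\]
Integrate this in $x$ against $\mu+\nu$. By Fubini's theorem, there is a realization of $G$ for which the set
\[
Z=\{x\in Q:|G(x)-\widehat h(x)|>2\eta t\}
\]
satisfies $\mu(Z)+\nu(Z)\le2/m$.

\smallskip
\emph{Step 4: comparing level sets.}
Since $\eta t\ge1/m$, we can choose $\lambda\in\{\frac1m,\dots,1\}$ with $(1-3\eta)t\le\lambda\le(1-2\eta)t$. On $Q\setminus Z$,
\[
|\widehat h|>t\quad\Longrightarrow\quad|G|>\lambda\quad\Longrightarrow\quad|\widehat h|>(1-5\eta)t.
\]
Inequality \eqref{E2} holds for all averages, so it applies to this $G$. Hence
\begin{align*}
\nu(|\widehat h|>t)
&\le(1+\eta)\,\mu\big(|\widehat h|>(1-5\eta)t\big)+\frac{kn^4+4}m\\
&\le(1+\eta)\,\mu\big(|\widehat h|>(1-5\eta)t\big)+\frac{Cn^{10}}{mt^2}.
\end{align*}
Insert this in $\int|\widehat h|^2\,d\nu=\int_0^12t\,\nu(|\widehat h|>t)\,dt$. The range $t<m^{-1/2}$ contributes at most $1/m$, so
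\[
\int|\widehat h|^2\,d\nu\le\frac1m+\frac{1+\eta}{(1-5\eta)^2}\int|\widehat h|^2\,d\mu+\frac{Cn^{10}\log m}m.
\]
Since $\log m\le Cn$ and $n^{11}/m\le\eta\delta^\alpha$, this proves \eqref{b}.
\end{proof}

\section{Smoothing}

For a probability measure $\sigma$, define its decay and restriction constants by
\[
D(\sigma)=\sup_{\xi\in\R^d}|\xi|^{\alpha/2}|\widehat\sigma(\xi)|,\qquad
K(\sigma)=\sup\Big\{\int|\widehat h|^2\,d\sigma:\ h\text{ Schwartz},\ \|h\|_{p'}\le1\Big\}.
\]
Fix, once and for all, a smooth real function $\psi$ supported in $B(0,1)$ with $\int\psi^2=1$. Put $\phi=\psi^2$ and $\phi_\delta(x)=\delta^{-d}\phi(x/\delta)$. We identify probability densities with measures.

\begin{lemma}\label{smooth}
If $\mu$ and $\nu$ are as in Lemma \ref{sample}, then
\[
D(\nu*\phi_\delta)\le D(\mu)+C\eta,\qquad K(\nu*\phi_\delta)\le(1+C\eta)K(\mu)+C\eta.
\]
\end{lemma}

\begin{proof}
The function $\widehat\phi$ is Schwartz and $|\widehat\phi|\le1$. So \eqref{a} gives
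\[
|\xi|^{\alpha/2}|\widehat\nu(\xi)\widehat\phi(\delta\xi)|
\le D(\mu)+C\eta\,|\delta\xi|^{\alpha/2}(1+|\delta\xi|)\,|\widehat\phi(\delta\xi)|\le D(\mu)+C\eta,
\]
which is the first claim.

For the second, let $h$ be Schwartz with $\|h\|_{p'}\le1$. Localize $h$ at scale $1/\delta$ by setting
\[
h_y(\xi)=h(y+\xi)\,\widehat\psi(\delta\xi)\qquad(y\in\R^d).
\]
Writing out $\widehat\psi$ as an integral, we find
\[
\widehat{h_y}(x)=e(x\cdot y)\int\widehat h(x+\delta u)\,\psi(u)\,e(u\cdot\delta y)\,du.
\]
By Plancherel's theorem, $\delta^d\int|\widehat{h_y}(x)|^2\,dy=\int|\widehat h(x+\delta u)|^2\phi(u)\,du$. Hence, for every probability measure $\sigma$,
\begin{equation}\label{window}
\int|\widehat h|^2\,d(\sigma*\phi_\delta)=\delta^d\iint|\widehat{h_y}|^2\,d\sigma\,dy.
\end{equation}
Apply \eqref{b} to each $h_y$, integrate in $y$, and use \eqref{window} for both $\nu$ and $\mu$:
\begin{equation}\label{two}
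\int|\widehat h|^2\,d(\nu*\phi_\delta)\le(1+C\eta)\int|\widehat h|^2\,d(\mu*\phi_\delta)+C\eta\,\delta^{d+\alpha}\int\|h_yw\|_1^2\,dy.
\end{equation}

The first integral on the right is at most $K(\mu)$. Indeed, $\mu*\phi_\delta$ is an average of translates of $\mu$, and translating $\widehat h$ does not change $|h|$.

For the second integral, put $\Psi(z)=(1+|z|)|\widehat\psi(-z)|$, a rapidly decreasing function. Then $\|h_yw\|_1=(|h|*\Psi(\delta\,\cdot))(y)$. Define $s\in(1,2)$ by $\frac1s=\frac12+\frac1p$. Since $\frac1{p'}+\frac1s=1+\frac12$, Young's convolution inequality gives
\[
\int\|h_yw\|_1^2\,dy\le\|h\|_{p'}^2\,\|\Psi(\delta\,\cdot)\|_s^2\le C\delta^{-2d/s}=C\delta^{-d-\alpha}.
\]
The last equality is where we use $p=2d/\alpha$. Substituting both bounds in \eqref{two} proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{main}}

\emph{Construction.}
Fix $n_0\ge4$ such that Lemma \ref{sample} holds for all $n\ge n_0$. Let $c$ be the centre of $Q$, and let $\mu_{n_0}$ have density $\phi_{2^{-n_0}}(x-c)$. This density is smooth and compactly supported, so $D(\mu_{n_0})<\infty$. By the H\"older and Hausdorff--Young inequalities,
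\[
\|\widehat h\|_{L^2(\mu_{n_0})}\le C\|\widehat h\|_p\le C\|h\|_{p'},
\]
so $K(\mu_{n_0})<\infty$ as well.

For $n>n_0$, apply Lemma \ref{sample} with parameter $n$ to $\mu_{n-1}$. Call the resulting empirical measure $\nu_n$, and set
\[
\mu_n=\nu_n*\phi_{2^{-n}}.
\]
We have $\supp\nu_n\subset\supp\mu_{n-1}$ and $\supp\mu_n\subset\supp\nu_n+B(0,2^{-n})$. Summing the radii shows that every $\mu_n$ is supported in $B(c,2^{1-n_0})\subset Q$, so the construction can always continue. It also shows that
\begin{equation}\label{cover}
\supp\mu_\ell\subset\supp\nu_n+B(0,2^{1-n})\qquad(\ell\ge n>n_0).
\end{equation}

By Lemma \ref{smooth},
\[
D(\mu_n)\le D(\mu_{n-1})+Cn^{-2},\qquad 1+K(\mu_n)\le(1+Cn^{-2})\big(1+K(\mu_{n-1})\big).
\]
Since $\sum n^{-2}<\infty$, both $D(\mu_n)$ and $K(\mu_n)$ are bounded. Let $\mu$ be a weak limit of a subsequence of $(\mu_n)$; it is a probability measure on $Q$. The functions $x\mapsto e(-x\cdot\xi)$ and $|\widehat h|^2$ are continuous, so the bounds pass to the limit:
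\[
D(\mu)<\infty,\qquad K(\mu)<\infty.
\]

\smallskip
\emph{Fourier decay.} Estimate \eqref{decay} follows from $D(\mu)<\infty$ and $|\widehat\mu|\le1$.

\smallskip
\emph{Restriction.} For $g\in L^2(\mu)$ and Schwartz $h$,
\[
\Big|\int h(\xi)\,\widehat{g\,d\mu}(\xi)\,d\xi\Big|=\Big|\int\widehat h\,g\,d\mu\Big|\le K(\mu)^{1/2}\|h\|_{p'}\|g\|_{L^2(\mu)}.
\]
By duality, \eqref{ext} holds for $q=p$. Since also $\|\widehat{g\,d\mu}\|_\infty\le\|g\|_{L^2(\mu)}$, it holds for every $q\ge p$.

\smallskip
\emph{Ball condition.} Fix a Schwartz function $\chi$ with $|\widehat\chi|\ge1$ on $B(0,1)$. Given $x_0\in\R^d$ and $r>0$, take $h(\xi)=r^de(x_0\cdot\xi)\chi(r\xi)$. Then $\widehat h(x)=\widehat\chi((x-x_0)/r)$ and $\|h\|_{p'}=r^{d/p}\|\chi\|_{p'}$. Therefore
\[
\mu(B(x_0,r))\le\int|\widehat h|^2\,d\mu\le K(\mu)\|\chi\|_{p'}^2\,r^{2d/p}\le Cr^\alpha,
\]
which is \eqref{ball}.

\smallskip
\emph{Dimension.} By \eqref{ball} and the mass distribution principle, $\supp\mu$ has Hausdorff dimension at least $\alpha$. The right side of \eqref{cover} is closed, so it contains $\supp\mu$. Thus, for every $n>n_0$, the support is covered by $\lceil n^{13}2^{\alpha n}\rceil$ balls of radius $2^{1-n}$. Its upper Minkowski dimension is therefore at most $\alpha$, and its Hausdorff and Minkowski dimensions both equal $\alpha$. \qed

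\begin{thebibliography}{99}

\bibitem{BS} J.-G. Bak and A. Seeger, \emph{Extensions of the Stein--Tomas theorem}, Math. Res. Lett. 18 (2011), 767--781.

\bibitem{Bo} J. Bourgain, \emph{Bounded orthogonal systems and the $\Lambda(p)$-set problem}, Acta Math. 162 (1989), 227--245.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem{BIK} W. Burstein, A. Iosevich and B. Krause, \emph{Bourgain's $\Lambda(p)$ selection theorem: a greedy proof with polynomial failure bounds}, arXiv:2609.12566.

\bibitem{Ch} X. Chen, \emph{A Fourier restriction theorem based on convolution powers}, Proc. Amer. Math. Soc. 142 (2014), 3897--3901.

\bibitem{CS} X. Chen and A. Seeger, \emph{Convolution powers of Salem measures with applications}, Canad. J. Math. 69 (2017), 284--320; arXiv:1509.00460.

\bibitem{FHR} R. Fraser, K. Hambrook and D. Ryou, \emph{Sharpness of the Mockenhaupt--Mitsis--Bak--Seeger Fourier restriction theorem in all dimensions}, arXiv:2505.19526.

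\bibitem{HL} K. Hambrook and I. {\L}aba, \emph{On the sharpness of Mockenhaupt's restriction theorem}, Geom. Funct. Anal. 23 (2013), 1262--1277.

\bibitem{HR} I. Haviv and O. Regev, \emph{The restricted isometry property of subsampled Fourier matrices}, arXiv:1507.01768.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{Ko} T. W. K\"orner, \emph{On a theorem of Saeki concerning convolution squares of singular measures}, Bull. Soc. Math. France 136 (2008), 439--464.

\bibitem{LW} I. {\L}aba and H. Wang, \emph{Decoupling and near-optimal restriction estimates for Cantor sets}, Int. Math. Res. Not. (2018); arXiv:1607.08302.

\bibitem{Li} J. Li, \emph{Fourier restriction beyond dimension data: a multiscale moment criterion}, arXiv:2610.11227.

\bibitem{Mi} T. Mitsis, \emph{A Stein--Tomas restriction theorem for general measures}, Publ. Math. Debrecen 60 (2002), 89--99.

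\bibitem{Mo} G. Mockenhaupt, \emph{Salem sets and restriction properties of Fourier transforms}, Geom. Funct. Anal. 10 (2000), 1579--1587.

\bibitem{Pi} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique, Expos\'e 5.

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{On sparse reconstruction from Fourier and Gaussian measurements}, Comm. Pure Appl. Math. 61 (2008), 1025--1045.

\bibitem{Ry} D. Ryou, \emph{Near-optimal restriction estimates for Cantor sets on the parabola}, arXiv:2301.08651.

\bibitem{SFBL} R. E. Schapire, Y. Freund, P. Bartlett and W. S. Lee, \emph{Boosting the margin: a new explanation for the effectiveness of voting methods}, Ann. Statist. 26 (1998), 1651--1686.

\bibitem{SS} P. Shmerkin and V. Suomala, \emph{Spatially independent martingales, intersections, and applications}, Mem. Amer. Math. Soc. 251 (2018), no. 1195.

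\bibitem{Ta} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. 96 (1999), 363--375.

\end{thebibliography}

\end{document}
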